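# HARTOGS' THEOREM AND RATIONAL APPROXIMATION RELATIVE TO THE PLURIFINE TOPOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a function on a plurifinely open set in $\mathbb C^n$ which is finely holomorphic in each variable separately. No boundedness, continuity or measurability is assumed. Then every point outside a pluripolar set has a rationally convex compact plurifine neighborhood on which $f$ is a uniform limit of rational functions. For $n\ge2$ the exceptional set cannot be omitted from this statement. In particular, weakly plurifinely holomorphic functions are strongly plurifinely holomorphic outside a pluripolar set. If $f$ is plurifinely locally bounded, then $f$ and its partial derivatives are weakly plurifinely holomorphic everywhere.

## 1. Introduction

The *plurifine topology* $\mathcal F$ on $\mathbb C^n$ is the topology generated by the plurisubharmonic functions. For $n=1$ it carries the theory of finely holomorphic functions [F1], which rests on the fact that these functions are, finely locally, uniform limits of rational functions. The theory in several variables goes back to Fuglede [F2]. El Kadiri, Fuglede and Wiegerinck [EFW] distinguish *weakly* $\mathcal F$-holomorphic functions, defined through their restrictions to all complex lines, from *strongly* $\mathcal F$-holomorphic functions, defined through approximation. They ask whether the two classes agree, and whether the weak class is closed under differentiation. See also the survey [W]. For plurisubharmonic functions, El Kadiri and Wiegerinck [EK, Theorem 2.8] proved by duality in a Dirichlet space that weak implies strong outside a pluripolar set. That argument does not yield holomorphic approximants, and we know of no published result that does.

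We start from a much weaker hypothesis than weak $\mathcal F$-holomorphy, namely fine holomorphy in each variable separately. Our main result is that this alone implies strong $\mathcal F$-holomorphy outside a pluripolar set, with rational approximants on rationally convex neighborhoods (Theorem 4.1). Thus the theorems of Hartogs and Runge both have plurifine versions which hold quasi-everywhere. In this statement the exceptional set cannot be omitted when $n\ge2$ (Example 4.5).

For $\mathcal F$-locally bounded functions some conclusions hold at every point. Separate fine holomorphy is then the same as weak $\mathcal F$-holomorphy (Theorem 3.1), and it passes to the partial derivatives (Corollary 3.4). This answers the second question above. The first is answered only up to a pluripolar set: we have not decided whether a weakly $\mathcal F$-holomorphic function is strongly $\mathcal F$-holomorphic at *every* point.

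The closest classical results are the extension theorems with singularities of Sadullaev and Chirka [SC] and of Jarnicki and Pflug [JP]. There the singular set is closed and has pluripolar fibers. Here it may be dense and have positive measure, so that $f$ need not be holomorphic on any ball.

In Section 3 we cover the complement of a plurifine neighborhood by lemniscates and solve a $\bar\partial$-equation on what remains. The lemniscates come from weighted $L^2$ estimates, as in Demailly [De] and Duval and Sibony [DS]. In Section 4 we remove the boundedness assumption by constructing a common denominator for all powers of $f$ on a random finite grid. The denominator is found by counting dimensions, as in Siegel's lemma. Its role resembles that of the error-locating polynomial in the grid argument of Polishchuk and Spielman [PS].

## 2. Definitions and first properties of separately finely holomorphic functions

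Topological terms without a prefix refer to the Euclidean topology. We write $B_r\subset\mathbb C^n$ and $\Delta_r\subset\mathbb C$ for the open ball and disc of radius $r$ about $0$, and $|E|$ for Lebesgue measure. *Quasi-everywhere* means outside a pluripolar set. For compact $K$, $R(K)$ is the uniform closure on $K$ of the rational functions whose denominators have no zeros on $K$. The set $K$ is *rationally convex* if through each point outside $K$ there passes an algebraic hypersurface missing $K$. In that case $R(K)$ contains every function holomorphic near $K$, by the Oka–Weil theorem [St].

**Definition 2.1.** Let $\Omega\subset\mathbb C^n$ be $\mathcal F$-open and let $f:\Omega\to\mathbb C$.

(i) $f$ is *separately finely holomorphic* if $f|\ell\cap\Omega$ is finely holomorphic for every complex line $\ell$ parallel to a coordinate axis. Such lines are called *coordinate lines*.

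(ii) ([EFW]) $f$ is *weakly $\mathcal F$-holomorphic* if it is $\mathcal F$-continuous and the condition in (i) holds for all complex lines.

(iii) ([EFW]) $f$ is *strongly $\mathcal F$-holomorphic* if each point has a compact $\mathcal F$-neighborhood $K\subset\Omega$ on which $f$ is a uniform limit of functions holomorphic near $K$.

(iv) A point of $\Omega$ is a *Runge point* of $f$ if it has a rationally convex compact $\mathcal F$-neighborhood $K\subset\Omega$ with $f|K\in R(K)$.

The Runge points form an $\mathcal F$-open set on which $f$ is strongly, hence weakly, $\mathcal F$-holomorphic [EFW, Proposition 2.7]. We shall use the following known results.

(A) The sets $\{z\in U:u(z)>0\}$, with $U$ a ball and $u$ plurisubharmonic on $U$, form a base for $\mathcal F$. Any union of $\mathcal F$-open sets differs from a countable subunion by a pluripolar set [BT2].

(B) A finely holomorphic function of one variable is finely continuous, and belongs to $R(K)$ for some compact fine neighborhood $K$ of each point of its domain [F1].

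(C) An $\mathcal F$-continuous function which is weakly $\mathcal F$-holomorphic off a relatively $\mathcal F$-closed pluripolar set is weakly $\mathcal F$-holomorphic everywhere [EFW, Corollary 3.8].

(D) If $u$ is plurisubharmonic on a ball $U$ and $u(x)>-\infty$, there is a holomorphic function $g$ on $U$ with $g(x)=e^{u(x)}$ and $\int_U|g|^2e^{-2u}\le C_U$, where $C_U$ depends only on $U$ [OT].

**Lemma 2.2.** *Let $f$ be finely holomorphic on a finely open set $U\subset\mathbb C$, let $S\subset U\cap\Delta_r$ be compact, and let $m>0$. There are a compact set $S'\subset S$ and a subharmonic function $\psi$ on $\mathbb C$ such that $f|S'\in R(S')$, $\psi=-1$ on $S\setminus S'$, and*
$$
-1\le\psi(t)\le m\log^+(|t|/r),\qquad \int_{\Delta_r}\bigl(|\psi|+|\nabla\psi|^2\bigr)\le m .
$$
*If $v$ is of class $W^{1,1}_{\rm loc}$ on an open set and vanishes off $S'$, then in the sense of distributions*
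$$
\bar\partial(vf^k)=f^k\bar\partial v,\qquad k=0,1,2,\dots \tag{2.1}
$$

*Proof.* By (A) and (B), $S$ is covered up to a polar set by countably many basic sets $V_i=\{u_i>0\}$, each contained in a compact set $K_i$ with $f|K_i\in R(K_i)$. Subharmonic functions are quasicontinuous. So there is an open set $G\subset\Delta_r$ of arbitrarily small logarithmic capacity such that the sets $V_i\cap S'$ form a relatively open cover of $S'=S\setminus G$. Bishop's localization theorem [G, Chapter II] gives $f|S'\in R(S')$.

We may assume $G\ne\emptyset$. With $\mu$ the equilibrium probability measure of $G$, put
$$
\psi(t)=m'\int\log\frac{|t-s|}{2r}\,d\mu(s),\qquad m'=\Bigl(\log\frac{2r}{\operatorname{cap}G}\Bigr)^{-1}.
$$
By Frostman's theorem $\psi\ge-1$, with equality on $G$. Also $\psi\le m'\log^+(|t|/r)$, and $\psi=O(m')$ in $L^1_{\rm loc}$. For a real test function $\theta$,
$$
\int\theta^2|\nabla\psi|^2=-\int\theta^2\psi\,\Delta\psi+\tfrac12\int\psi^2\Delta(\theta^2)=O(m').
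$$
So $\psi$ is as required when $\operatorname{cap}G$ is small. Finally, (2.1) holds for rational functions with poles off $S'$. It passes to uniform limits on $S'$ because $\nabla v=0$ off $S'$. $\square$

The following **normalization at a point** $a\in\Omega$ is used throughout. Fix
$$
\delta=\frac1{100n},\qquad B=B_{20n},\qquad B'=B_{19n}.
$$
Choose a basic set with $a\in\{u>0\}\subset\Omega$, and put $\varphi=\max(u,0)/((1+\delta^2)u(a))-1$. This function is negative near $a$. After a translation and a dilation we may therefore assume that $a=0$, that $\varphi$ is plurisubharmonic on a neighborhood of $\overline B$, and that
$$
-1\le\varphi\le0,\qquad\varphi(0)>-\delta^2,\qquad\{\varphi>-1\}\subset\Omega. \tag{2.2}
$$
Put
$$
\chi=\min\{1,\max(0,4\varphi+3)\},\qquad E=\{\varphi<-\tfrac12\},\qquad F=\chi f,
$$
with $F=0$ where $\chi=0$. Bounded subharmonic functions are locally of class $W^{1,2}$. Hence so are $\chi$ and its restriction to each complex line, and their gradients vanish almost everywhere off the open set $E$.

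**Lemma 2.3.** *There is $c=c(n)\in\,]0,1[$ with the following property. If $u\le0$ is bounded and plurisubharmonic on $B$, $x\in B'$ and $N>0$, then some polynomial $g$ satisfies*
$$
|g|\le1\ \text{ on }B',\qquad\int_{B'}|g|^2e^{-2Nu}\le1,\qquad|g(x)|\ge ce^{Nu(x)}.
$$
*Its Lipschitz constant on $B_7$ is less than $1$.*

*Proof.* Apply (D) to $Nu$ on $B$. Since $u\le0$, the resulting function is bounded on $B'$ by a constant depending only on $n$. Divide by a large constant and take a Taylor polynomial of high degree. The last assertion is Cauchy's estimate. $\square$

**Lemma 2.4.** *Let $f:\Omega\to\mathbb C$ be finely continuous on every coordinate line.*

(a) *$F$ is a Borel function on $B$.*

(b) *If $f=0$ almost everywhere, then $f=0$ everywhere.*

(c) *If $f$ is separately finely holomorphic and essentially bounded on $\{\varphi>-1\}$, then $\bar\partial F=f\bar\partial\chi$ on $B$. In particular $\bar\partial F$ is in $L^2(B)$ and vanishes almost everywhere off $E$.*

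*Proof.* Let $h$ be the real or imaginary part of $\theta\chi f/(1+|f|)$, where $\theta\in C_0^\infty(B)$. A planar set which is thin at a point has linear density zero there on every real line. This follows from Wiener's criterion and the inequality $\text{length}\le4\operatorname{cap}$ for linear sets [R]. So $h$ belongs to the class $\mathcal C$ of bounded functions on $\mathbb R^{2n}$ which are approximately continuous in each real variable.

By a theorem of Davies [Da], a separately approximately continuous function of two real variables is Lebesgue measurable. By Fubini's theorem and dominated convergence, $\mathcal C$ is therefore preserved by the averages
$$
h\mapsto\frac1{2r}\int_{-r}^rh(\,\cdot+te_i)\,dt .
$$
On $\mathcal C$ these converge pointwise to the identity as $r\to0$. Averaging in all $2n$ variables produces a continuous function. Thus $h$ is an iterated pointwise limit of continuous functions, and so is Borel. These continuous functions are then the averages of $h$ over boxes. This proves (a), and also (b), since we may normalize at any point.

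For (c), take a coordinate line $\ell$ on which $f$ is essentially bounded on $\{\varphi>-1\}$. Apply Lemma 2.2 to $S=\ell\cap\overline B\cap\{\varphi\ge-3/4\}$, with $r=30n$. By (2.1) with $v=(1+\psi)\chi$,
$$
\bar\partial\bigl((1+\psi)F\bigr)=(1+\psi)f\bar\partial\chi+F\bar\partial\psi\qquad\text{on }\ell\cap B.
$$
Letting $m\to0$ gives $\bar\partial F=f\bar\partial\chi$ on $\ell\cap B$. This applies to almost every coordinate line, so Fubini's theorem gives (c). $\square$

For a radial function $\rho\in C_0^\infty(B_2)$ with integral $1$, write $\rho_\eta(z)=\eta^{-2n}\rho(z/\eta)$ and $F_\eta=F*\rho_\eta$. Here $\eta$ ranges over the dyadic numbers $1,\frac12,\frac14,\dots$.

**Proposition 2.5.** *Let $f$ be separately finely holomorphic and essentially bounded on $\{\varphi>-1\}$. Put $K_0=\overline B_2\cap\{\varphi\ge-2\delta\}$ and $V_0=B_2\cap\{\varphi>-2\delta\}$.*

(a) *As $\eta\to0$, $F_\eta$ and its first derivatives converge uniformly on $K_0$, while $\bar\partial F_\eta$ and $\partial\bar\partial F_\eta$ tend to $0$ uniformly on $K_0$. On $V_0$ the limit of $F_\eta$ is $f$. In particular $f|V_0$ is continuous.*

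(b) *With $f_k=\lim\partial F_\eta/\partial z_k$,*
$$
f(y)=f(x)+\sum_{k=1}^nf_k(x)(y_k-x_k)+O(|y-x|^2),\qquad x,y\in V_0 .
$$
*Thus $f_k$ is the fine partial derivative of $f$ on $V_0$, whatever the choice of $\rho$.*

*Proof.* Let $x\in K_0$ and take $g$ from Lemma 2.3 with $u=\varphi$. For $r=\frac c2e^{-2\delta N}$ we have $|g|\ge r$ on $B(x,r)$, while $\int_{E\cap B'}|g|^2\le e^{-N}$. Hence
$$
|E\cap B(x,r)|\le r^{-2}e^{-N}=Cr^{50n-2}.
$$
Since $N>0$ is arbitrary, Lemma 2.4(c) and the Cauchy–Schwarz inequality give
$$
\int_{B(x,r)}|\bar\partial F|\le Cr^{25n-1},\qquad x\in K_0,\quad0<r\le3. \tag{2.3}
$$
The assertions about $\bar\partial F_\eta$ and $\partial\bar\partial F_\eta$ follow at once.

The function $\rho-\rho_{1/2}$ is radial with integral zero, so it equals $\Delta\tau$ for some $\tau\in C_0^\infty(B_2)$. Therefore
$$
F_\eta-F_{\eta/2}=4\eta\sum_k\frac{\partial F}{\partial\bar z_k}*\Bigl(\frac{\partial\tau}{\partial z_k}\Bigr)_\eta .
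$$
By (2.3), this difference and its derivatives of order at most $2$ are $O(\eta^3)$ within distance $\eta$ of $K_0$. This gives the uniform convergence. The limit of $F_\eta$ is continuous on $K_0$ and equals $f$ almost everywhere there. By Lemma 2.4(b) it equals $f$ on the $\mathcal F$-open set $V_0$.

Summing the same estimate over the scales larger than $\eta$ shows that the second derivatives of $F_\eta$ are bounded, uniformly in $\eta$, within distance $\eta$ of $K_0$. For $\eta/2<|y-x|\le\eta$, Taylor's formula for $F_\eta$ now gives (b). $\square$

## 3. Rational approximation of weakly $\mathcal F$-holomorphic functions

**Theorem 3.1.** *Let $f$ be separately finely holomorphic on an $\mathcal F$-open set $\Omega\subset\mathbb C^n$, and essentially bounded on some $\mathcal F$-neighborhood of each point. Then quasi-every point of $\Omega$ is a Runge point of $f$, and $f$ is weakly $\mathcal F$-holomorphic on all of $\Omega$.*

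For the proof we need pseudoconvex sets which almost miss the set where $\bar\partial F\ne0$. They are obtained by iterating the following lemma.

**Lemma 3.2.** *Let $u\le0$ be bounded and plurisubharmonic on $B$, and let $\varepsilon>0$. There are a compact set $L\subset\overline B_3\cap\{u<-1/2\}$ and a bounded plurisubharmonic function $u'\le0$ on $B$ such that $\|u'\|_{L^1(B)}\le\varepsilon$ and*
$$
u'\le-1\quad\text{on }\bigl(B_3\cap\{u\le-1\}\bigr)\setminus L .
$$

*Proof.* Let smooth plurisubharmonic functions $u^s$ decrease to $u$ near $\overline B_3$, and put $L=\overline B_3\cap\{u^s\le-3/4\}$. The set on which $u'\le-1$ is required lies in the open set $G_s=B_3\cap\{u^s-u>1/4\}$. By quasicontinuity [BT1, Theorem 3.5] and Dini's theorem, the Monge–Ampère capacity of $G_s$ in $B$ tends to $0$.

Let $u'$ be the relative extremal function of $G_s$ in $B$. It equals $-1$ on $G_s$ and tends to $0$ at $\partial B$, and $\int_B(dd^cu')^n$ is the capacity of $G_s$ [BT1]. Błocki's inequality $\int_B|u'|^n\le C\int_B(dd^cu')^n$, valid for bounded plurisubharmonic functions with zero boundary values [Bl], completes the proof. $\square$

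**Proposition 3.3.** *Let $\varphi$ satisfy (2.2) and put $T=\{\varphi<-\delta\}$. For quasi-every $x\in B_1\cap\{\varphi>-\delta^2\}$ there are a rationally convex compact $\mathcal F$-neighborhood $K\subset\overline B_1\setminus T$ of $x$, dyadic numbers $\eta_j\to0$, and pseudoconvex open sets $W_j\subset B_2$ such that*
$$
K+B_{\eta_j}\subset W_j,\qquad\bigl|T\cap(W_j+B_{\eta_j})\bigr|\le C\eta_j^{48n}. \tag{3.1}
$$

*Proof.* Let $\varepsilon>0$. Start from $u_0=\varphi/\delta$ and apply Lemma 3.2 repeatedly. We obtain bounded plurisubharmonic functions $u_j\le0$ on $B$ and compact sets $L_j\subset\overline B_3\cap\{u_j<-1/2\}$ such that
$$
u_j\le-1\quad\text{on }(T\cap B_3)\setminus(L_0\cup\dots\cup L_{j-1}), \tag{3.2}
$$
and such that $s_\varepsilon=\sum_{j\ge1}u_j$ has $L^1$ norm at most $\varepsilon$.

The function $\sum_is_{2^{-i}}$ is plurisubharmonic and not identically $-\infty$. Let $x\in B_1\cap\{\varphi>-\delta^2\}$ be a point where it is finite. Then $s_\varepsilon(x)>-\delta$ for some $\varepsilon$, which we fix. Thus $\sum_{j\ge0}u_j(x)>-2\delta$.

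Let $g_j$ be the polynomial of Lemma 2.3 for $u_j$, $x$ and a number $N_j$, and put $t_j=e^{-4\delta N_j}$. Since $u_j<-1/2$ near $L_j$, the mean value inequality gives $|g_j|\le C_je^{-N_j/2}$ on $L_j$, with $C_j$ independent of $N_j$. We can therefore choose an increasing sequence $(N_j)$ with
$$
|g_j|<t_j\ \text{ on }L_j,\qquad e^{\delta N_j}\ge3,\qquad\sum_{j\ge0}\frac{|\log c|}{N_j}<\delta .
$$
Define
$$
K=\{z\in\overline B_1:|g_i(z)|\ge3t_i\text{ for all }i\},\qquad
W_j=\{z\in B_2:|g_i(z)|>2t_i\text{ for }i\le j\}.
$$

Each $W_j$ is pseudoconvex. The set $K$ is rationally convex: a point $z\notin K$ lies either on a hyperplane missing $\overline B_1$ or on a hypersurface $\{g_i=g_i(z)\}$ missing $K$. The function
$$
v=\sum_{j\ge0}N_j^{-1}\log|g_j|
$$
is plurisubharmonic on $B'$, its terms are nonpositive, and $v(x)>-3\delta$. Where $v>-3\delta$ we have $|g_j|>e^{-3\delta N_j}\ge3t_j$ for every $j$. So $K$ is an $\mathcal F$-neighborhood of $x$.

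Choose $\eta_j$ dyadic with $t_j/2<\eta_j\le t_j$. The Lipschitz bound in Lemma 2.3 gives the inclusion in (3.1). It also shows that $|g_i|>t_i$ on $W_j+B_{\eta_j}\subset B_3$ for $i\le j$. Hence this set misses $L_0,\dots,L_{j-1}$. On its intersection with $T$ we thus have $u_j\le-1$, by (3.2), as well as $|g_j|>t_j$. The integral bound for $g_j$ shows that this intersection has measure at most
$$
t_j^{-2}e^{-2N_j}=t_j^{50n-2}\le C\eta_j^{48n}.
$$
Finally, $T$ is open. If it met $K$, the same intersection would contain a ball of radius $\eta_j$ for all large $j$, contrary to this estimate. $\square$

*Proof of Theorem 3.1.* Normalize at a given point, within an $\mathcal F$-open set on which $f$ is essentially bounded. Take $x$, $K$, $W_j$, $\eta_j$ as in Proposition 3.3, and take $\rho\in C_0^\infty(B_1)$. The form $\bar\partial F$ is square integrable and vanishes off $E\subset T$. So (3.1) gives
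$$
|\bar\partial F_{\eta_j}|\le C\eta_j^{-2n}\eta_j^{24n}=C\eta_j^{22n}\qquad\text{on }W_j .
$$
By Hörmander's theorem [H], the equation $\bar\partial\xi=\alpha$, for a $\bar\partial$-closed $(0,1)$-form $\alpha$ on a bounded pseudoconvex open set, has a solution with $\|\xi\|_2\le C\|\alpha\|_2$, where $C$ depends only on the diameter. Hence there are functions $\xi_j$ with $\|\xi_j\|_{L^2(W_j)}\le C\eta_j^{22n}$ such that $h_j=F_{\eta_j}-\xi_j$ is holomorphic on $W_j$. By the mean value property,
$$
h_j=h_j*\rho_{\eta_j}=F*(\rho*\rho)_{\eta_j}-\xi_j*\rho_{\eta_j}\qquad\text{near }K. \tag{3.3}
$$
The last term and its gradient are $O(\eta_j^{21n-1})$ on $K$. Since $K\subset V_0$, Proposition 2.5 with the kernel $\rho*\rho$ shows that $h_j\to f$ uniformly on $K$. By the Oka–Weil theorem, $f|K\in R(K)$.

Thus every point of $\Omega$ has an $\mathcal F$-neighborhood in which quasi-every point is a Runge point. By (A), quasi-every point of $\Omega$ is a Runge point. By Proposition 2.5, $f$ is $\mathcal F$-continuous on $\Omega$. The last assertion now follows from (C). $\square$

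**Corollary 3.4.** *The fine partial derivatives of a weakly $\mathcal F$-holomorphic function are weakly $\mathcal F$-holomorphic on the whole of its domain.*

*Proof.* They are $\mathcal F$-continuous by Proposition 2.5. Differentiating (3.3) shows that $\partial h_j/\partial z_k\to f_k$ uniformly on $K$. So quasi-every point is a Runge point of $f_k$, and (C) applies. $\square$

## 4. Hartogs' theorem

We now drop the boundedness assumption.

**Theorem 4.1.** *Let $f$ be separately finely holomorphic on an $\mathcal F$-open set $\Omega\subset\mathbb C^n$. There is a relatively $\mathcal F$-closed pluripolar set $P\subset\Omega$ such that every point of $\Omega\setminus P$ is a Runge point of $f$. In particular $f$ is strongly $\mathcal F$-holomorphic on $\Omega\setminus P$.*

For the proof we need two lemmas. We normalize at a point as in (2.2). In formulas we read $f$ as $0$ where $\chi=0$, and $f^0$ as $1$. By Lemma 2.4(a), $f$ is then a Borel function on $B$. For $N\in\mathbb N$ let $g_N$ be the polynomial of Lemma 2.3 for $u=\varphi$ and $x=0$, and put
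$$
w=w_N=g_N\chi .
$$
Thus $|w|\le1$ on $B'$.

Write $\|\cdot\|$ for the supremum norm of a polynomial on $\Delta_2$ or on $\Delta_2^n$. We use the standard inequalities
$$
\|p\|\,\|q\|\le2^{\deg(pq)}\|pq\|,\qquad
\int_{\Delta_2^n}\Bigl|\log\frac{|Q|}{\|Q\|}\Bigr|\le C_n\deg Q. \tag{4.1}
$$
The first, for one variable, follows from the multiplicativity of the Mahler measure. The second follows from the $L^1_{\rm loc}$ compactness of the normalized plurisubharmonic functions of logarithmic growth.

Put $A=\{1<|s|<2\}$ and $D=\Delta_{1/2}$. For $s\in A$ let
$$
\Gamma(s)=\{se^{2\pi i\nu/(4N)}:0\le\nu<4N\}.
$$
We consider coordinate lines $\ell$ whose $n-1$ fixed coordinates lie in $\Delta_2$, and identify each with $\mathbb C$ through its free coordinate. The disc $\overline\Delta_{18}$ of such a line lies in $B'$.

Let $M\in\mathbb N$ and $0<\varepsilon\le\delta$. A triple $(\ell,s,t)$ with $s\in A$, $t\in D$ is called *$(N,M,\varepsilon)$-good* if there are polynomials $q,H_0,H_1,\dots$ on $\ell$ such that:

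(G1) $\deg q\le\varepsilon N$, $\|q\|=1$ and $|q(t)|\ge e^{-\delta N}$;

(G2) $q$ vanishes at every point of $\Gamma(s)$ where $|f|>M$;

(G3) for every $k\ge0$, $\deg H_k\le N$ and $|qw(f/M)^k-H_k|\le e^{-N/3}$ on $\Gamma(s)\cup\{t\}$.

Since $q$ ranges over a compact set, this is a closed condition on $s$, $t$ and the values of $w$ and $f$ at the $4N+1$ points involved. Hence the good triples form a Borel set. Let $\beta(N,M,\varepsilon)$ be the Lebesgue measure of its complement in $\Delta_2^{n-1}\times A\times D$, summed over the $n$ directions.

**Lemma 4.2.** *For each $\varepsilon\in\,]0,\delta]$,*
$$
\lim_{M\to\infty}\ \limsup_{N\to\infty}\ \beta(N,M,\varepsilon)=0 .
$$

*Proof.* We have $\int_{E\cap B'}|g_N|^2\le e^{-N}$. By Fubini's theorem and the Borel–Cantelli lemma, almost every line $\ell$ satisfies
$$
\int_{E\cap\Delta_{18}}|g_N|^2\le N^2e^{-N}\qquad\text{for all large }N, \tag{4.2}
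$$
the integral being taken in $\ell$. By Fatou's lemma it suffices to prove the corresponding assertion for the measure of the bad pairs $(s,t)$ on one such line.

Let $0<\kappa<\varepsilon/2$. Apply Lemma 2.2 with $S=\overline\Delta_{18}\cap\{\varphi\ge-3/4\}$, $r=30$ and $m=\kappa^2$. Let $M$ be any positive integer which bounds $|f|$ on $S'$. Put
$$
G=\Delta_{18}\cap\{\psi<-1/2\},\qquad\zeta=\min(1,2+2\psi).
$$
Then $|G|\le2\kappa^2$. On $\Delta_{18}$ the function $\chi\zeta$ vanishes off $S'$ and equals $1$ off $E\cup G$. In the rest of this proof $N$ is large, and $C$ may depend on $\ell$ and $\kappa$ but not on $N$ or $k$.

We first find a polynomial $q_0$ with
$$
\deg q_0\le\kappa N,\qquad|q_0|\le2\text{ on }\Delta_{18},\qquad
\int_G|q_0|^2\le Ce^{-N},\qquad\|q_0\|\ge e^{-2mN}. \tag{4.3}
$$
Fix $R>36$ with $(18/\sqrt R)^\kappa\le1/e$, and $t_0\in\Delta_1$ with $\psi(t_0)\ge-m$. By (D) there is a holomorphic function $\tilde q$ on $\Delta_{2R}$ with
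$$
\int_{\Delta_{2R}}|\tilde q|^2e^{-2N\psi}\le1,\qquad|\tilde q(t_0)|\ge C^{-1}e^{-mN}.
$$
The upper bound for $\psi$ gives $|\tilde q|\le1$ on $\Delta_{18}$ and $|\tilde q|\le R^{mN}$ on $\Delta_R$. Let $q_0$ be the Taylor polynomial of $\tilde q$ of degree $\lfloor\kappa N\rfloor$. Since $m\le\kappa/2$, we have
$$
|\tilde q-q_0|\le2R^{mN}(18/R)^{\kappa N}\le2e^{-N}\qquad\text{on }\Delta_{18},
$$
and (4.3) follows.

Consider $v_k=q_0w\zeta(f/M)^k$ on $\Delta_{18}$. We have $|v_k|\le2$, and by (2.1)
$$
|\bar\partial v_k|\le\lambda:=|q_0g_N|\,|\nabla(\chi\zeta)| .
$$
The function $\lambda$ does not depend on $k$ and vanishes almost everywhere off $E\cup G$. By (4.2), (4.3) and the Cauchy–Schwarz inequality, $\int_{\Delta_{18}}\lambda\le CNe^{-N/2}$.

Subtracting from $v_k$ the Cauchy transform of $\bar\partial v_k$, we obtain a holomorphic function $h_k$ on $\Delta_{18}$ such that, almost everywhere,
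$$
|v_k(t)-h_k(t)|\le\lambda^*(t):=\int_{\Delta_{18}}\frac{\lambda(\tau)}{|t-\tau|}\,d\tau .
$$
Here $d\tau$ is area measure, and $\int_{\Delta_{18}}\lambda^*\le CNe^{-N/2}$. In particular the $h_k$ are bounded in $L^1(\Delta_{18})$, so $|h_k|\le C$ on $\Delta_{16}$. The Taylor polynomial $\tilde h_k$ of degree $\lfloor N/2\rfloor$ then differs from $h_k$ by at most $C8^{-N/2}$ on $\Delta_2$. Consequently there is a set $Z$ with $|Z|\le CNe^{-N/10}$ such that
$$
|v_k-\tilde h_k|\le e^{-2N/5}\qquad\text{on }\Delta_2\setminus Z,\text{ for all }k. \tag{4.4}
$$

Consider the pairs $(s,t)$ for which $\Gamma(s)\cup\{t\}$ misses $Z$, $t\notin G$, and $\Gamma(s)$ has at most $\kappa N$ points in $G$. By Markov's inequality the other pairs have measure at most an absolute constant times
$$
N|Z|+|G|+|G|/\kappa\le o(1)+4\kappa .
$$
Let $\omega$ be the monic polynomial with simple zeros at the points of $\Gamma(s)\cap G$, and put
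$$
q=\frac{q_0\omega}{\|q_0\omega\|},\qquad H_k=\frac{\tilde h_k\omega}{\|q_0\omega\|}.
$$
These have degrees at most $2\kappa N\le\varepsilon N$ and $N$, respectively. By (4.1) and (4.3), $\|\omega\|/\|q_0\omega\|\le e^{3\kappa N}$.

At the points of $\Gamma(s)\cap G$ both $q$ and $H_k$ vanish. At the other points of $\Gamma(s)\cup\{t\}$ we have $\zeta=1$, and (4.4) applies. Since $2/5-3\kappa>1/3$, (G3) holds. A point of $\Gamma(s)$ where $|f|>M$ lies in $S\setminus S'$, hence in $G$, so (G2) holds. Finally, $q$ does not depend on $t$. By (4.1), $|q(t)|\ge e^{-\delta N}$ except on a set of $t$ of measure at most $2C_1\kappa/\delta$.

So the upper limit of the measure of the bad pairs is at most $\kappa$ times a constant depending only on $n$. This holds for all sufficiently large $M$, and $\kappa$ is arbitrary. $\square$

**Lemma 4.3.** *Let $x\in A^n$, $\Gamma=\Gamma(x_1)\times\dots\times\Gamma(x_n)$ and $\sigma>0$.*

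(a) *A polynomial of degree less than $4N$ in each variable which is bounded by $\sigma$ on $\Gamma$ is bounded by $(4N)^n\sigma$ on $D^n$.*

(b) *Suppose that, on each coordinate line meeting $\Gamma$, the function $d:\Gamma\to\mathbb C$ is within $\sigma$ of a polynomial of degree less than $2N$. Then $|d-p|\le(4N)^n\sigma$ on $\Gamma$ for some polynomial $p$ of degree less than $2N$ in each variable.*

(c) *A polynomial in one variable, of degree at most $3N$, which is bounded by $\sigma$ at all but at most $\delta N$ points of $\Gamma(s)$ is bounded by $4N8^{\delta N}\sigma$ on $D$.*

*Proof.* Every function on $\Gamma$ has a unique expansion $\sum c_\alpha\prod_j(z_j/x_j)^{\alpha_j}$ with $0\le\alpha_j<4N$. The $c_\alpha$ are its discrete Fourier coefficients, so they are bounded by its maximum modulus. This gives (a).

In (b), summing first over the $j$th variable shows that $|c_\alpha|\le\sigma$ whenever $\alpha_j\ge2N$. Discard all such terms.

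For (c), multiply by the monic polynomial vanishing at the exceptional points and apply (a) in one variable. The modulus of this factor is at most $4^{\delta N}$ on $\Gamma(s)$ and at least $2^{-\delta N}$ on $D$. $\square$

*Proof of Theorem 4.1.* Fix $\varepsilon\in\,]0,\delta]$. We shall find $M$ and, for every large $N$, a polynomial $Q_N$ of degree at most $\varepsilon N$ in each variable with $\|Q_N\|=1$, such that
$$
\bigl|\{y\in D^n:\ \chi(y)=1,\ |Q_Ng_N|(y)\ge e^{-3\delta N},\ |f(y)|>3M\}\bigr|\longrightarrow0 . \tag{4.5}
$$

*Step 1. Choice of a grid.* Let $(x,y)$ be uniformly distributed in $A^n\times D^n$, and put
$$
\Gamma_j=\{y_1\}\times\dots\times\{y_j\}\times\Gamma(x_{j+1})\times\dots\times\Gamma(x_n),\qquad0\le j\le n .
$$
Thus $\Gamma_0$ depends only on $x$, and $\Gamma_n=\{y\}$. To a line $\ell$ in the $j$th direction we attach the triple $(\ell,x_j,y_j)$. Suppose that, for each $i\ne j$, the $i$th coordinate of $\ell$ is either $y_i$ or a prescribed rotation of $x_i$. Then the distribution of this triple has a density bounded in terms of $n$ alone. So its probability of being bad is at most a constant times $\beta$.

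Put $\varepsilon_1=\varepsilon^n/(n4^n)$. Among the $n(4N)^{n-1}$ coordinate lines meeting $\Gamma_0$, let $X$ be the proportion whose triple is not $(N,M,\varepsilon_1)$-good. By Lemma 4.2 we can fix $M$ such that $\mathbb EX\le\varepsilon_1/3$ for all large $N$.

By the same lemma and a diagonal choice, there are integers $1\le M_N\le N$ with $\beta(N,M_N,\delta)\to0$. Among the lines in the $j$th direction meeting $\Gamma_j$, let $Y_j$ be the proportion whose triple is not $(N,M_N,\delta)$-good. Then $\mathbb EY_j\to0$.

By Markov's inequality we can fix, for each large $N$, a point $x=x(N)$ such that the expectations over $y$ alone satisfy
$$
\mathbb E_yX\le\varepsilon_1,\qquad\mathbb E_y(Y_1+\dots+Y_n)\longrightarrow0 . \tag{4.6}
$$

*Step 2. A common denominator.* By (4.6), $X\le\varepsilon_1$ for at least one value of $y$. So all the coordinate lines meeting $\Gamma_0$, except for a proportion at most $\varepsilon_1$, carry polynomials $q,H_k$ with $\deg q\le\varepsilon_1N$ and $\|q\|=1$ which satisfy (G2) and (G3) at their points in $\Gamma_0$. Fix these polynomials. Nothing constructed in this step or the next depends on the variable $y$.

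We require that $Q=Q_N$ be divisible by $q$ on each of these lines and vanish identically on the remaining ones. For large $N$ the number of linear conditions is at most
$$
n(4N)^{n-1}\bigl(\varepsilon_1N+\varepsilon_1(\varepsilon N+1)\bigr)\le\tfrac12(\varepsilon N)^n .
$$
The polynomials of degree at most $\varepsilon N$ in each variable form a space of dimension at least $(\varepsilon N)^n$. Hence there is a solution with $\|Q\|=1$.

Put $d_k=Qw(f/M)^k$. By (G2), $Q$ vanishes at every point of $\Gamma_0$ where $|f|>M$. So $|d_k|\le1$ on $\Gamma_0$ for all $k$. On a line where $Q=pq$ we have $\|p\|\le2^{\varepsilon N}$ by (4.1). By (G3), $d_k$ is then within $2^{\varepsilon N}e^{-N/3}$ of $pH_k$ at the grid points, and $\deg(pH_k)<2N$. On the remaining lines $d_k=0$.

Lemma 4.3(b) therefore provides polynomials $P_k$, of degree less than $2N$ in each variable, such that for large $N$
$$
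|d_k-P_k|\le e^{-3N/10}\qquad\text{on }\Gamma_0,\text{ for all }k\ge0 . \tag{4.7}
$$

*Step 3. A bound for $P_1/P_0$.* We have $d_0d_{k+1}=d_1d_k$. By (4.7) and Lemma 4.3(a), for large $N$ and all $k$,
$$
|P_0P_{k+1}-P_1P_k|\le e^{-N/4},\qquad|P_k|\le2(4N)^n\qquad\text{on }D^n . \tag{4.8}
$$
It follows that
$$
|P_1|\le2|P_0|\quad\text{at every point of }D^n\text{ where }|P_0|\ge e^{-N/10}. \tag{4.9}
$$
Indeed, at such a point $b=e^{-N/4}/|P_0|$ is smaller than $|P_0|$. If $|P_1|>2|P_0|$, the first inequality in (4.8) gives $|P_{k+1}|-b\ge2(|P_k|-b)$. Then $|P_k|\to\infty$ as $k\to\infty$, contrary to the second.

*Step 4. Leaving the grid.* Fix $k\in\{0,1\}$ and put
$$
u=d_k-P_k,\qquad\sigma_j=e^{-N/4+4j\delta N}.
$$
Let $Z_j$ be the proportion of points of $\Gamma_j$ where $|u|>\sigma_j$. By (4.7), $Z_0=0$. We claim that for large $N$
$$
Z_j\le\frac4\delta Z_{j-1}+Y_j,\qquad1\le j\le n. \tag{4.10}
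$$

Each line in the $j$th direction meeting $\Gamma_j$ contains one point of $\Gamma_j$ and $4N$ points of $\Gamma_{j-1}$, and these lines partition $\Gamma_{j-1}$. Apart from a proportion bounded by the right side of (4.10), they have an $(N,M_N,\delta)$-good triple and contain at most $\delta N$ points of $\Gamma_{j-1}$ where $|u|>\sigma_{j-1}$.

On such a line take $q$ and $H_k$ from the definition of a good triple, and put
$$
p=(M_N/M)^kQH_k-qP_k .
$$
Then $\deg p\le3N$, and by (G3)
$$
|qu-p|\le Ne^{-N/3}\le\sigma_{j-1}\qquad\text{on }\Gamma(x_j)\cup\{y_j\}.
$$
So $|p|\le2\sigma_{j-1}$ at all but at most $\delta N$ points of $\Gamma(x_j)$. By Lemma 4.3(c) and (G1), at the point $y_j$ of the line we have
$$
|u|\le e^{\delta N}\bigl(8N8^{\delta N}+1\bigr)\sigma_{j-1}\le\sigma_j .
$$
This proves (4.10).

By (4.6) and (4.10), $\mathbb E_yZ_n\to0$. Now $\Gamma_n=\{y\}$ and $\sigma_n\le e^{-N/5}$. Thus, outside a subset of $D^n$ whose measure tends to $0$,
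$$
|Qw-P_0|\le e^{-N/5},\qquad|Qwf/M-P_1|\le e^{-N/5}.
$$
Suppose that moreover $\chi=1$ and $|Qg_N|\ge e^{-3\delta N}$ at such a point. Then $|P_0|\ge e^{-N/10}$, and (4.9) gives
$$
|Qg_N|\,|f|/M\le2|Qg_N|+3e^{-N/5}\le3|Qg_N| .
$$
This proves (4.5).

*Step 5. Passage to the limit.* The functions $N^{-1}\log|g_N|$ are nonpositive on $B'$, and their values at $0$ are at least $\varphi(0)-o(1)$. Fix, independently of $\varepsilon$, a subsequence converging in $L^1_{\rm loc}$ to a plurisubharmonic function $v$. The mean value inequality gives $v(0)\ge\varphi(0)>-\delta$. So
$$
V=D^n\cap\{\varphi>-1/2\}\cap\{v>-\delta\}
$$
is an $\mathcal F$-open neighborhood of $0$ in $\Omega$.

For each $\varepsilon$, (4.1) yields a further subsequence along which $N^{-1}\log|Q_N|$ converges in $L^1_{\rm loc}(\Delta_2^n)$ to a plurisubharmonic function $v_\varepsilon\le0$ with $\|v_\varepsilon\|_{L^1}\le nC_n\varepsilon$. Both convergences hold in measure on $D^n$. Hence (4.5) shows that
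$$
|f|\le3M\quad\text{almost everywhere on the $\mathcal F$-open set }V\cap\{v_\varepsilon>-\delta\},
$$
where $M$ depends on $\varepsilon$. The function $\sum_{i\ge1}v_{\delta2^{-i}}$ is plurisubharmonic and not identically $-\infty$. Every point of $V$ where it is finite belongs to one of these $\mathcal F$-open sets.

Let $\Omega_0$ be the $\mathcal F$-open set of points of $\Omega$ having an $\mathcal F$-neighborhood on which $f$ is essentially bounded. We have shown that each point of $\Omega$ has an $\mathcal F$-neighborhood $V$ with $V\setminus\Omega_0$ pluripolar. By (A), $\Omega\setminus\Omega_0$ is pluripolar. Apply Theorem 3.1 on $\Omega_0$, and let $P$ be the set of points of $\Omega$ which are not Runge points. $\square$

For $\mathcal F$-continuous functions, Theorem 4.1 and (C) give the following characterization.

**Corollary 4.4.** *For an $\mathcal F$-continuous function $f$ on an $\mathcal F$-open set $\Omega$ the following are equivalent:*

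(i) *$f$ is separately finely holomorphic;*

(ii) *$f$ is weakly $\mathcal F$-holomorphic;*

(iii) *$f$ is strongly $\mathcal F$-holomorphic off a relatively $\mathcal F$-closed pluripolar set;*

(iv) *quasi-every point of $\Omega$ is a Runge point of $f$.*

We finish by showing that the set $P$ in Theorem 4.1 can be non-empty for every $n\ge2$. It is enough to treat $n=2$, since further variables can be added trivially.

**Example 4.5.** For $k\ge2$ put $c_k=e^{-k^2}$ and $l_k(z)=z_1-z_2/k-c_k$. Let
$$
\Omega=\mathbb C^2\setminus\bigcup_k\{l_k=0\},\qquad f(z)=z_1z_2\sum_{k\ge2}\frac{c_k}{l_k(z)} .
$$
At each point of $\Omega\setminus\{0\}$ the numbers $k|l_k|$ are bounded away from $0$, while $|l_k(0)|=c_k$. Hence the series converges on $\Omega$. Moreover $\Omega$ is exactly the set where the plurisubharmonic function $\sum k^{-4}\log|l_k|$ is finite. So $\Omega$ is $\mathcal F$-open and contains $0$.

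The function $f$ vanishes on both axes. On a line $z_1=a\ne0$ it is meromorphic, with poles outside $\Omega$. On a line $z_2=b\ne0$ it is holomorphic except at the poles $p_k=b/k+c_k$ and at their limit $0$.

Suppose $(0,b)\in\Omega$. The subharmonic function $\sum k^{-3/2}\log|z_1-p_k|$ is finite at $0$, and its supremum on the disc $|z_1-p_k|<\sqrt{c_k}$ tends to $-\infty$ as $k\to\infty$. So a compact fine neighborhood of $0$ misses all the poles and all but finitely many of these discs. The series converges uniformly there. Thus $f$ is separately finely holomorphic on $\Omega$.

On the diagonal $z_1=z_2=t$, the function $l_k$ vanishes at $t_k=kc_k/(k-1)$. For large $k$ the punctured disc $0<|t-t_k|<c_k^4$ lies in $\Omega$. On it the $k$th term of $f$ has modulus at least $1/(4c_k)$, and the sum of the others is $O(kc_k^2)$. Each disc contributes to Wiener's series at $0$ an amount comparable to
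$$
\frac{\log(1/c_k)}{\log(1/c_k^4)}=\frac14 .
$$
So every fine neighborhood of $0$ in the diagonal meets infinitely many of them. Therefore $f$ is unbounded on every $\mathcal F$-neighborhood of the origin, which is not a Runge point.

*Remark 4.6.* The function in Example 4.5 is not weakly $\mathcal F$-holomorphic at the origin. For weakly $\mathcal F$-holomorphic functions an exceptional set enters only through Proposition 3.3, because Lemma 3.2 makes $u'$ small in $L^1$ and not at a prescribed point. Whether such functions can fail to be strongly $\mathcal F$-holomorphic at some points remains open.
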